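\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fq}{\mathfrak{q}}
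\newcommand{\fm}{\mathfrak{m}}
\newcommand{\MorC}{\Mor_{\bbC}}
\newcommand{\Maslov}{\mathrm{Maslov}(\varphi)}

\begin{document}

\title{Counting All Unstable Eigenvalues of Traveling Waves with the Maslov Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a traveling pulse in a skew-gradient system with equal diffusivities, Cornwell bounded the number of real, unstable eigenvalues from below by a Maslov index. We replace this bound by two equalities. First, for pulses and fronts with stable end states in an arbitrary parabolic reaction-diffusion system, we construct an explicit sequence of linear Hamiltonian systems whose Maslov indices are eventually equal to the number of all unstable eigenvalues, real or complex, with algebraic multiplicity. Neither skew-gradient structure nor equal diffusivities are needed, and every conjugate point counts positively. A comparison of two indices certifies the count at a finite stage. Second, in the skew-gradient case we identify Cornwell's index with a Krein signature, which shows exactly when it counts all unstable eigenvalues.
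\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a scalar reaction-diffusion equation, Sturm's theorem reduces the stability of a wave to a count of zeros. For gradient systems, the zeros become conjugate points and the count becomes a Maslov index \cite{HLS,BCJLMS,YX,OZ}. Both results depend on self-adjointness. Without it, eigenvalues can be complex or defective, and the known indices of Maslov type generally give only lower bounds on the number of real eigenvalues. In this work we show that an exact count by conjugate points exists without any symmetry. The symplectic structure is not found in the eigenvalue equation. It is created by enlarging that equation and coupling it to its adjoint.

We consider systems
\begin{equation}\label{pde}
u_t=Du_{xx}+G(u),\qquad u\in\bbR^n,
\end{equation}
where $G$ is $C^1$ and $D$ is a real matrix with $D+D^T>0$. Let $\hat u(z)$, $z=x-ct$, be a nonconstant traveling wave with limits $u_\pm$ as $z\to\pm\infty$. It may be a pulse or a front, and $c=0$ is allowed. The linearization about $\hat u$ is
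\begin{equation}
L=D\p_z^2+c\p_z+V(z),\qquad V=G'(\hat u).
\end{equation}
With $V_\pm=G'(u_\pm)$, our only assumption is that the end states are stable:
\begin{equation}\label{H}
\text{for some }\beta<0,\text{ all eigenvalues of }-\xi^2D+V_\pm,\ \xi\in\bbR,\text{ have real part less than }\beta.
\end{equation}
Then $L$ has finitely many eigenvalues, and no other spectrum, in $\bbH=\{\re\lambda\geq\beta\}$. Counting algebraic multiplicity, we set
\[
\Mor(L)=\#\{\text{eigenvalues in }(0,\infty)\},\qquad \MorC(L)=\#\{\text{eigenvalues with }\re\lambda>0\}.
\]

We briefly review what is known. System (\ref{pde}) is skew-gradient \cite{Yan} if $G=QS\nabla F$, where $Q$ and $S$ are diagonal, $Q^2=I$ and $S>0$. Standing pulses of such systems were studied with the Maslov index in \cite{CH14,LXY}. For traveling pulses with $D=I$, Cornwell \cite[Theorem 4.1]{C} used an index $\Maslov$ to obtain the bound $|\Maslov|\leq\Mor(L)$. (See Remark \ref{zero rem} for the role of the eigenvalue $0$.) He also obtained an exact count for fast pulses in a FitzHugh-Nagumo system, and he observed that his symplectic form is lost when the diffusivities differ. Xing \cite{X} extended the bound to fronts, again with $D=I$, and gave an exact count for FitzHugh-Nagumo fronts in a range of parameters.

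For non-Hamiltonian problems, the generalized Maslov indices of Baird, Cornwell, Cox, Jones and Marangell \cite{BCCJM} and of Howard \cite{How} bound the number of real eigenvalues from below, up to a topological correction. Complex eigenvalues can be counted by the winding number of the Evans function \cite{AGJ} or, on bounded intervals, by the degree-index of Portaluri, Wu and Yang \cite{PWY}. These are degrees of complex determinants, and they require the solution of a family of equations along a contour. An example in \cite{PWY} shows that the conjugate points of the eigenvalue equation itself can give the wrong count.

Our construction is as follows. Write $Lp=\lambda p$ as a first order system, and replace the number $\lambda$ by the $N\times N$ matrix
\begin{equation}\label{Psi half}
\Psi_N=\begin{pmatrix}1&&&\\2&1&&\\ \vdots&\ddots&\ddots&\\2&\cdots&2&1\end{pmatrix}.
\end{equation}
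Then couple the resulting system to its adjoint with a strength $\eta>0$. This gives one real Hamiltonian system, whose Maslov index $\Mas_N(\eta)$ is its number of conjugate points. The main result, Theorem \ref{main thm}, implies that
\begin{equation}\label{headline}
\Mas_N\big(e^{-\sqrt N}\big)=\MorC(L)\qquad\text{for all large }N.
\end{equation}
Other choices of $\Psi_N$ count the eigenvalues in other regions, and one of them gives $\Mor(L)$. The cost is that the new system has dimension $4nN$, where $N$ depends on $L$. Theorem \ref{test thm} makes the count effective, by giving a test that uses only two Maslov indices. We do not evaluate these indices for any particular wave. Some new index is needed for (\ref{headline}): Theorem \ref{signature thm} computes $\Maslov$ exactly, and Remark \ref{blind rem} shows that it can miss any number of unstable eigenvalues.

Several ideas are borrowed. That an index appears as a number of small singular values of a large Toeplitz matrix is the splitting phenomenon of Roch and Silbermann \cite{RoS}; see \cite{MS} for its use in non-Hermitian physics. The monotone bounds in Theorem \ref{main thm} are in the spirit of the Schur-Takagi problem \cite{AAK}. Theorem \ref{morse thm} is a Morse index theorem of familiar type, proved by the method of Smale and Uhlenbeck \cite{Sm,Uh}. The sine window in \S\ref{test sec} is a standard device for localizing pseudospectra \cite{CCL}. The link between the Maslov index and spectral flow in \S\ref{skew sec} appears in \cite{CH14,X}, and the link between spectral flow and Krein signature is classical \cite{GLR,KM}. To our knowledge, the exact count by conjugate points for general systems (\ref{pde}) is new.

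The paper is organized as follows. In \S\ref{setup sec}, we construct the Hamiltonian system. In \S\ref{maslov sec}, we define its Maslov index and characterize it variationally. The eigenvalue count is proved in \S\ref{count sec} and made effective in \S\ref{test sec}. Finally, \S\ref{skew sec} returns to skew-gradient systems and the index of \cite{C}.

\section{Eigenvalue Equation and Symplectic Structure}\label{setup sec}

Throughout, $\|\cdot\|$ is the $L^2(\bbR)$ norm or the corresponding operator norm. Set
\[
A(z)=\begin{pmatrix}0&D^{-1}\\-V(z)&-cD^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}0&0\\I&0\end{pmatrix},\qquad
T(\lambda)=\p_z-A(z)-\lambda B:H^1\to L^2,
\]
and let $A_\pm=A(\pm\infty)$. Note that $\|B\|=1$. With $\iota p=(p,Dp')$ we have
\begin{equation}\label{T iota}
T(\lambda)\iota p=(0,(L-\lambda)p),\qquad B\iota p=(0,p).
\end{equation}
We regard $L$ as an operator in $H^{-1}$ with domain $H^1$. Its generalized eigenfunctions for $\lambda\in\bbH$ lie in $H^2$ and decay exponentially, so this choice does not affect any count. Eliminating the second component from $T(\lambda)Y=g=(g_1,g_2)$ shows that $T(\lambda)$ and $L-\lambda$ are invertible for the same $\lambda$, with
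\begin{equation}\label{T inverse}
T(\lambda)^{-1}g=\iota(L-\lambda)^{-1}\Pi g-(0,Dg_1),\qquad \Pi g=g_2+cg_1+Dg_1'.
\end{equation}
Here $\Pi:L^2\to H^{-1}$ is bounded and onto.

\begin{lemma}\label{resolvent lemma}
\begin{enumerate}[label=(\roman*)]
\item There is an $R$, depending only on $D$, $c$, $\beta$ and $\sup|V|$, such that $T(\lambda)^{-1}$ exists and is uniformly bounded for $\lambda\in\bbH$ with $|\lambda|\geq R$.
\item For $\lambda\in\bbH$, $T(\lambda)$ is Fredholm of index zero. The spectrum of $L$ in $\bbH$ is a finite set $\Sigma$ of eigenvalues of finite multiplicity. For some $C$ and $m$,
\begin{equation}\label{pole bound}
\|T(\lambda)^{-1}\|\leq C\big(1+\dist(\lambda,\Sigma)^{-m}\big),\qquad\lambda\in\bbH\setminus\Sigma.
\end{equation}
\item The number $\eta_\infty=\min_\pm\inf\{|(i\xi-A_\pm-\lambda B)y|:\xi\in\bbR,\ \lambda\in\bbH,\ |y|=1\}$ is positive.
\end{enumerate}
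\end{lemma}

\begin{proof}
For $p\in H^1$ and $\lambda\in\bbH$, let
\[
e=\langle(\lambda-L)p,p\rangle=\lambda\|p\|^2+\langle Dp',p'\rangle-c\langle p',p\rangle-\langle Vp,p\rangle.
\]
Taking real parts gives $\|p'\|^2\leq C(|e|+\|p\|^2)$. Taking moduli then gives $|\lambda|\|p\|^2\leq C(|e|+\|p\|^2)$. Hence $\|p\|_{H^1}^2\leq C|e|$ when $|\lambda|$ is large. The Lax-Milgram lemma and (\ref{T inverse}) prove (i).

The matrix $A_\pm+\lambda B$ has the eigenvalue $i\xi$ exactly when $\lambda$ is an eigenvalue of $-\xi^2D+ic\xi+V_\pm$. By (\ref{H}) it is therefore hyperbolic for $\lambda\in\bbH$, which implies that $T(\lambda)$ is Fredholm \cite{Pal}. By (i) and the analytic Fredholm theorem, the index is zero and $T(\lambda)^{-1}$ is meromorphic near $\bbH$, with principal parts of finite rank. The same holds for $(L-\lambda)^{-1}$ by (\ref{T inverse}). Together with (i), this proves (ii).

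For (iii), replace $V$ by $V_\pm$. The resulting operators $T_\pm(\lambda)$ are invertible for all $\lambda\in\bbH$, and their inverses are uniformly bounded by (i) and continuity. Now apply the Fourier transform.
\end{proof}

Fix a simply connected domain $\Omega\subset\bbH$ that is symmetric about the real axis. It is the image of the unit disc under a conformal map
\[
\psi(w)=\sum_{l\geq0}\psi_lw^l,\qquad\psi_l\in\bbR,
\]
which we also fix. Let $\Psi_N$ be the lower triangular matrix with entries $\psi_{j-l}$, $0\leq l\leq j<N$. The right half-plane corresponds to $\psi=(1+w)/(1-w)$, which gives (\ref{Psi half}). Define
\[
\bA_N(z)=I_N\otimes A(z)+\Psi_N\otimes B,\qquad \bT_N=\p_z-\bA_N(z).
\]
We identify $\bY=(Y_0,\dots,Y_{N-1})$, where $Y_j$ has values in $\bbC^{2n}$, with the polynomial $\bY(w)=\sum_jY_jw^j$. Then
\begin{equation}\label{mod}
(\bT_N\bY)(w)\equiv T(\psi(w))\bY(w)\pmod{w^N}.
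\end{equation}
In particular, $\bT_N$ is block triangular with diagonal blocks $T(\psi_0)$, so it is Fredholm of index zero.

The system of interest is
\begin{equation}\label{ham}
\begin{pmatrix}\bY\\ \bW\end{pmatrix}'=\begin{pmatrix}\bA_N(z)&\eta I\\-\eta I&-\bA_N(z)^T\end{pmatrix}\begin{pmatrix}\bY\\ \bW\end{pmatrix},\qquad(\bY,\bW)\in\bbR^{4nN}.
\end{equation}
Let $\bE^u(z)$ be its unstable bundle, that is, the set of values at $z$ of the solutions that decay at $-\infty$. We use the symplectic form
\[
\omega_N\big((\bY_1,\bW_1),(\bY_2,\bW_2)\big)=\bW_1\cdot\bY_2-\bY_1\cdot\bW_2.
\]

\begin{theorem}\label{lag thm}
For all $N$, $\xi\in\bbR$ and $y\in\bbC^{2nN}$,
\begin{equation}\label{ess bound}
|(i\xi-\bA_N(\pm\infty))y|\geq\eta_\infty|y|.
\end{equation}
If $0<\eta<\eta_\infty$, then the limiting matrices of (\ref{ham}) are hyperbolic and $\bE^u(z)$ is Lagrangian.
\end{theorem}

\begin{proof}
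The inverse of $i\xi-\bA_N(\pm\infty)$ is multiplication, modulo $w^N$, by $(i\xi-A_\pm-\psi(w)B)^{-1}$. This function is holomorphic and bounded by $1/\eta_\infty$ on the disc, so (\ref{ess bound}) follows from Parseval's identity. If $i\xi$ were an eigenvalue of a limiting matrix of (\ref{ham}), then $\eta$ would be a singular value of $i\xi-\bA_N(\pm\infty)$, contrary to (\ref{ess bound}). The limiting matrices are thus hyperbolic and Hamiltonian, so $\dim\bE^u(z)=2nN$.

For two solutions, $(\bW_1\cdot\bY_2)'=\eta(\bW_1\cdot\bW_2-\bY_1\cdot\bY_2)$ is symmetric in the indices. Hence $\omega_N$ is constant along solutions. Letting $z\to-\infty$ shows that it vanishes on $\bE^u(z)$.
\end{proof}

\section{The Maslov Index}\label{maslov sec}

From now on $0<\eta<\eta_\infty$. Our reference plane is $\mathcal D=\{\bY=0\}$. A \emph{conjugate point} is a value $z$ at which $\bE^u(z)\cap\mathcal D\neq\{0\}$. The crossing form \cite{RS} at a conjugate point is $\zeta\mapsto\omega_N(\zeta,\zeta')$, where $\zeta'$ is given by (\ref{ham}). On $\zeta=(0,\bW)$ it equals
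\[
\eta|\bW|^2>0.
\]
All crossings are therefore regular and positive, and the Maslov index of $z\mapsto\bE^u(z)$ relative to $\mathcal D$ takes the following form.

\begin{define}
The \textbf{Maslov index of order $N$} is
\[
\Mas_N(\eta)=\sum_{z\in\bbR}\dim\big(\bE^u(z)\cap\mathcal D\big).
\]
\end{define}

\begin{theorem}\label{morse thm}
$\Mas_N(\eta)$ is finite. It equals the largest dimension of a subspace of $H^1$ whose nonzero elements satisfy $\|\bT_N\bY\|<\eta\|\bY\|$.
\end{theorem}

\begin{proof}
We must find the negative index of $\fq[\bY]=\|\bT_N\bY\|^2-\eta^2\|\bY\|^2$. The coefficients are real, so this index is the same for real and complex functions.

Fix $\eta'\in(\eta,\eta_\infty)$. Choose smooth real functions with $\kappa_-^2+\kappa_0^2+\kappa_+^2=1$, such that $|\bA_N-\bA_N(\pm\infty)|\leq\eta_\infty-\eta'$ on the support of $\kappa_\pm$. We take $\kappa_0$ and all $\kappa_i'$ to be supported in a bounded interval $J$. By (\ref{ess bound}), $\|\bT_N(\kappa_\pm\bY)\|\geq\eta'\|\kappa_\pm\bY\|$. Since $\sum\kappa_i\kappa_i'=0$, there is a $K>0$ with
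\[
\|\bT_N\bY\|^2=\sum_i\|\bT_N(\kappa_i\bY)\|^2-\sum_i\|\kappa_i'\bY\|^2\geq\eta'^2\|\bY\|^2-K\int_J|\bY|^2.
\]
Also $\|\bY'\|\leq\|\bT_N\bY\|+C\|\bY\|$. It follows that $\fq[\bY]+K\int_J|\bY|^2$ is the square of an equivalent Hilbert norm on $H^1$, which we use for the rest of the proof. In this norm $\fq$ is represented by $I-\mathcal K$, where $\mathcal K\geq0$ is compact.

Let $\mathcal V_x$ consist of the functions in $H^1$ that vanish on $[x,\infty)$, and let $\mathcal V_\infty=H^1$. The orthogonal projections $\pi_x$ onto these spaces are strongly continuous in $x$, and they tend strongly to $0$ and $I$ as $x\to-\infty$ and $x\to\infty$. Hence $\mathcal K_x=\pi_x\mathcal K\pi_x$ is norm continuous. Its eigenvalues $k_1(x)\geq k_2(x)\geq\cdots$ are continuous and nondecreasing in $x$, and they vanish at $x=-\infty$. The negative index of $\fq$ is $\#\{j:k_j(\infty)>1\}$, which is finite.

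The eigenspace of $\mathcal K_x$ for the eigenvalue $1$ is the kernel of $\fq|_{\mathcal V_x}$. A function $\bY\in\mathcal V_x$ lies in this kernel exactly when $\bY$ and $\bW=\eta^{-1}\bT_N\bY$ form a solution of (\ref{ham}) on $(-\infty,x)$ of class $H^1$. Thus, for finite $x$,
\begin{equation}\label{kernel count}
\#\{j:k_j(x)=1\}=\dim\big(\bE^u(x)\cap\mathcal D\big).
\end{equation}

Suppose that $k_j(x)=k_j(y)=1$ with $x<y\leq\infty$. In the span of the first $j$ eigenvectors of $\mathcal K_x$, choose $\bY\neq0$ orthogonal to the first $j-1$ eigenvectors of $\mathcal K_y$. Its Rayleigh quotient is both at least $1$ and at most $1$, so $\mathcal K_y\bY=\bY$. Then $(\bY,\bW)$ solves (\ref{ham}) on $(-\infty,y)$ and vanishes on $(x,y)$. This forces $\bY=0$, a contradiction. So $k_j$ takes the value $1$ at exactly one finite $x$ if $k_j(\infty)>1$, and at no finite $x$ otherwise. Summing (\ref{kernel count}) over $x$ completes the proof.
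\end{proof}

\begin{cor}\label{mono cor}
$\Mas_N(\eta)$ is nondecreasing in $\eta$ and in $N$.
\end{cor}

\begin{proof}
The first claim is immediate from Theorem \ref{morse thm}. For the second, multiplication by $w$ is an isometry, and $\bT_{N+1}(w\bY)=w\bT_N\bY$ by (\ref{mod}).
\end{proof}

\section{Counting Eigenvalues in General Systems}\label{count sec}

Let $\mathcal N(\Omega)$ be the number of eigenvalues of $L$ in $\Omega$, counting algebraic multiplicity, and let
\[
\eta_*=\inf\{\|T(\lambda)Y\|:\lambda\in\p\Omega,\ Y\in H^1,\ \|Y\|=1\}.
\]
By Lemma \ref{resolvent lemma}, $\eta_*>0$ if and only if there is no eigenvalue on $\p\Omega$. This section proves our main result.

\begin{theorem}\label{main thm}
Assume (\ref{H}).
\begin{enumerate}[label=(\roman*)]
\item Whether or not $L$ has eigenvalues on $\p\Omega$,
\[
\Mas_N\big(e^{-\sqrt N}\big)=\mathcal N(\Omega)\qquad\text{for all large }N.
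\]
\item Fix $\eta\in(0,\eta_\infty)$. If $\eta\leq\eta_*$, then
\[
\Mas_1(\eta)\leq\Mas_2(\eta)\leq\dots\leq\mathcal N(\Omega),
\]
and $\Mas_N(\eta)=\mathcal N(\Omega)$ for all large $N$. If $\eta>\eta_*$, then $\Mas_N(\eta)\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) for the right half-plane is (\ref{headline}). It requires no information about the translational eigenvalue, or about any other eigenvalue on the imaginary axis. A thin sector $\{|\arg\lambda|<\theta\}$ contains no nonreal eigenvalues, and for such a sector (i) gives $\Mor(L)$. Part (ii) says that whenever the sequence $\Mas_N(\eta)$ is bounded, its limit is the correct count.

The strategy is to show that $\bT_N$ has $\mathcal N(\Omega)$ exponentially small singular values, while the others are at worst polynomially small. Write $k=\mathcal N(\Omega)$. Let $P$ be the Riesz projection of $L$ for the eigenvalues in $\Omega$, and let $X$ be its range, which has dimension $k$. The holomorphic functional calculus defines
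\[
M=\psi^{-1}(L|_X),
\]
and the spectrum of $M$ lies in the open unit disc. We begin with the lower bound on the singular values.

\begin{lemma}\label{lower lemma}
For each $N$ there is a subspace $\mathcal Y_N\subset H^1$ of codimension at most $k$ on which $\|\bT_N\bY\|\geq\eta_*\|\bY\|$. For large $N$, the same subspace satisfies
\begin{equation}\label{poly}
\|\bT_N\bY\|\geq C^{-1}N^{-2m}\|\bY\|,\qquad\bY\in\mathcal Y_N,
\end{equation}
with $C$ independent of $N$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of $\bg=(g_0,\dots,g_{N-1})\in L^2$ such that $\sum_jM^jP\Pi g_j=0$. Its codimension is at most $k$. We claim that for $\bg\in\mathcal G$ the function
\[
Z(w)=T(\psi(w))^{-1}\bg(w)
\]
extends holomorphically to the unit disc. By (\ref{T inverse}), and because $(L-\lambda)^{-1}(I-P)$ is holomorphic on $\Omega$, it suffices to treat $(L-\psi(w))^{-1}P\Pi\bg(w)$. The definition of $\mathcal G$ gives
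\[
P\Pi\bg(w)=\sum_j(w^j-M^j)P\Pi g_j=(w-M)x(w)
\]
for a polynomial $x$ with values in $X$. The function $(w-\zeta)/(\psi(\zeta)-\psi(w))$ is holomorphic on the bidisc, since $\psi$ is univalent. Hence $(\psi(M)-\psi(w))^{-1}(w-M)$ is holomorphic in $w$, and the claim follows for $Z$ with values in $L^2$. The equation $\p_zZ=(A+\psi B)Z+\bg$ shows that it also holds in $H^1$.

Let $\mathcal R\bg$ be the Taylor polynomial of $Z$ of degree $N-1$, and put $\mathcal Y_N=\mathcal R\mathcal G$. By (\ref{mod}), $\bT_N\mathcal R\bg=\bg$. Thus $\mathcal G$ lies in the range of $\bT_N$, and its preimage is $\mathcal Y_N\oplus\ker\bT_N$. Since $\bT_N$ has index zero,
\[
\codim\mathcal Y_N=\dim\ker\bT_N+\codim\mathcal G-\dim\operatorname{coker}\bT_N\leq k.
\]
For $r<1$ close to $1$, Parseval's identity gives
\begin{equation}\label{parseval}
r^{2N}\|\mathcal R\bg\|^2\leq\frac1{2\pi}\int_0^{2\pi}\|T(\psi(re^{i\theta}))^{-1}\|^2\,\|\bg(re^{i\theta})\|^2\,d\theta.
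\end{equation}

The Koebe theorems \cite[Chapter 1]{Pom} give
\[
\dist(\psi(w),\p\Omega)\geq\tfrac14(1-|w|^2)|\psi'(w)|\geq\tfrac1{16}|\psi'(0)|(1-|w|)^2.
\]
This bounds the distance from $\psi(w)$ to the eigenvalues outside $\Omega$. For $|w|$ near $1$, the eigenvalues inside $\Omega$ stay a fixed distance away. By (\ref{pole bound}), $\|T(\psi(w))^{-1}\|\leq C(1-|w|)^{-2m}$ for such $w$. Taking $r=1-1/N$ in (\ref{parseval}) proves (\ref{poly}).

Finally, suppose that $\eta_*>0$. Then $\|T(\psi(w))^{-1}\|$ is bounded for $|w|$ near $1$. The function $1/(\psi-\beta+1)$ is bounded and holomorphic, so it has nonzero radial limits almost everywhere, by the theorems of Fatou and Riesz. Thus $\psi(re^{i\theta})$ tends to a finite point of $\p\Omega$ for almost every $\theta$. Dominated convergence in (\ref{parseval}) as $r\to1$ gives $\|\mathcal R\bg\|\leq\|\bg\|/\eta_*$.
\end{proof}

The small singular values come from the next lemma.

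\begin{lemma}\label{mode lemma}
Let $\Gamma$ be a linear map with spectral radius less than $1$ on a finite dimensional normed space $E$, and let $\jmath:E\to H^1$ be linear. For $x\in E$, define $\bY^x$ by $Y^x_j=\jmath\Gamma^{N-1-j}x$. Then
\begin{equation}\label{mode eq}
(\bT_N\bY^x)_j=\big(T(0)\jmath-B\jmath\,\psi(\Gamma)\big)\Gamma^{N-1-j}x+e_j,\qquad e_j=B\jmath\sum_{l>j}\psi_l\Gamma^{N-1-j+l}x,
\end{equation}
and $\|(e_0,\dots,e_{N-1})\|\leq Ce^{-\sigma N}|x|$, with $C,\sigma>0$ independent of $N$.
\end{lemma}

\begin{proof}
We have $(\bT_N\bY)_j=T(0)Y_j-B\sum_{l\leq j}\psi_lY_{j-l}$, which gives (\ref{mode eq}). Choose $0<\rho<\theta<1$ with $|\Gamma^l|\leq C\rho^l$. Cauchy's estimate gives $|\psi_l|\leq C\theta^{-l}$, so $\|e_j\|\leq C\rho^N\theta^{-j-1}|x|$. The sum of the squares is at most $C(\rho/\theta)^{2N}|x|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
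Apply Lemma \ref{mode lemma} with $E=X$, $\Gamma=M$ and $\jmath=\iota$. By (\ref{T iota}), $T(0)\iota=B\iota L=B\iota\psi(M)$ on $X$, so only $e_j$ remains in (\ref{mode eq}). Moreover $\|\bY^x\|\geq\|Y^x_{N-1}\|\geq\|x\|$. The $\bY^x$ therefore form a space of dimension $k$ on which
\[
\|\bT_N\bY\|\leq Ce^{-\sigma N}\|\bY\|.
\]
By Theorem \ref{morse thm}, $\Mas_N(\eta)\geq k$ whenever $\eta>Ce^{-\sigma N}$.

On the other hand, every subspace of dimension $k+1$ meets $\mathcal Y_N$ nontrivially. By Lemma \ref{lower lemma}, $\Mas_N(\eta)\leq k$ if $\eta\leq\eta_*$, and also if $N$ is large and $\eta\leq C^{-1}N^{-2m}$. For large $N$ we have $Ce^{-\sigma N}<e^{-\sqrt N}<C^{-1}N^{-2m}$, which proves (i). With Corollary \ref{mono cor}, the same bounds prove (ii) for $\eta\leq\eta_*$.

Now let $\eta>\eta_*$. Choose $\lambda^*\in\p\Omega$ and $y\in H^1$ with $\|y\|=1$ and $s:=\|T(\lambda^*)y\|<\eta$. As $\psi(w)\to\lambda^*$ we have $|w|\to1$, so the unit vectors
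\[
v(w)=\sqrt{1-|w|^2}\,(1,w,w^2,\dots)\in\ell^2
\]
tend weakly to zero. Given an integer $h\geq1$, we can therefore choose $w_1,\dots,w_h$ successively so that
\[
\Big\|\sum_ix_iv(w_i)\Big\|_{\ell^2}\geq\tfrac12|x|\quad\text{for all }x\in\bbC^h,\qquad\sum_i|\psi(w_i)-\lambda^*|<\tfrac12(\eta-s).
\]
Apply Lemma \ref{mode lemma} with $E=\bbC^h$, $\Gamma=\diag(w_i)$ and $\jmath x=\sum_i\sqrt{1-|w_i|^2}\,x_iy$. As $N\to\infty$, uniformly for $|x|=1$, we have $\|\bY^x\|\to\|\sum_ix_iv(w_i)\|_{\ell^2}$ and
\[
\|\bT_N\bY^x\|\to\Big\|\sum_ix_iv(w_i)\otimes T(\psi(w_i))y\Big\|\leq s\Big\|\sum_ix_iv(w_i)\Big\|_{\ell^2}+\sum_i|\psi(w_i)-\lambda^*|.
\]
The right-hand side is less than $\eta\|\sum_ix_iv(w_i)\|_{\ell^2}$. Hence $\Mas_N(\eta)\geq h$ for large $N$, and $h$ was arbitrary.
\end{proof}

\begin{rem}\label{fhn rem}
Consider the FitzHugh-Nagumo system
\begin{equation}\label{fhn}
u_t=u_{xx}+u(1-u)(u-a)-v,\qquad v_t=dv_{xx}+\epsilon(u-\gamma v).
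\end{equation}
At the rest state $0$, the matrix in (\ref{H}) has negative trace and positive determinant for every $\xi$. So (\ref{H}) holds, and (\ref{headline}) applies to every pulse homoclinic to $0$, for all $a,d,\epsilon,\gamma>0$. The exact count in \cite{C} requires $d=1$, small $\epsilon$ and a fast pulse.
\end{rem}

\section{Certifying the Count}\label{test sec}

Theorem \ref{main thm} does not say how large $N$ must be. We now give a test that needs no prior knowledge of the eigenvalues of $L$ or of $\eta_*$. Let $\Omega\subset\bbH$ be the disc with real center $\lambda_0$ and radius $\varrho$, and take $\psi(w)=\lambda_0+\varrho w$. Then
\[
(\bT_N\bY)_j=T(\lambda_0)Y_j-\varrho BY_{j-1},\qquad Y_{-1}=0.
\]

\begin{theorem}\label{test thm}
Let $0<\eta<\min\{\eta_\infty/2,\varrho/3\}$ and $N\geq4(\varrho/\eta)\log(\varrho/\eta)$. If
\begin{equation}\label{test}
\Mas_N(\eta)=\Mas_{2N+1}(2\eta),
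\end{equation}
then $L$ has no eigenvalue on $\p\Omega$, and the common value is $\mathcal N(\Omega)$. Conversely, (\ref{test}) holds whenever $2\eta\leq\eta_*$.
\end{theorem}

\begin{proof}
We first show that (\ref{test}) implies $\eta_*\geq\eta$. If not, there are $w_0$ and $y$ with $|w_0|=\|y\|=1$ and $\|T(\psi(w_0))y\|<\eta$. Let $t_j=\sin\frac{\pi(j+1)}{N+1}$ for $0\leq j<N$, and let $t_j=0$ otherwise. Define $\bY^0$ by $Y^0_j=t_jw_0^{-j}y$ for $0\leq j\leq2N$. Then
\[
(\bT_{2N+1}\bY^0)_j=w_0^{-j}\big(t_jT(\psi(w_0))y+\varrho w_0(t_j-t_{j-1})By\big).
\]
We have $\sum(t_j-t_{j-1})^2=4\sin^2\!\big(\frac{\pi}{2N+2}\big)\sum t_j^2$, and $\pi\varrho/(N+1)<\eta$ because $4\log3>\pi$. Hence $\|\bT_{2N+1}\bY^0\|<2\eta\|\bY^0\|$.

Both $\bY^0$ and its image are supported in the indices $j\leq N$. Take a subspace of dimension $\Mas_N(\eta)$ as in Theorem \ref{morse thm} and multiply it by $w^{N+1}$. The new subspace and its image under $\bT_{2N+1}$ are supported in $j\geq N+1$. Adjoining $\bY^0$ gives $\Mas_{2N+1}(2\eta)\geq\Mas_N(\eta)+1$, which contradicts (\ref{test}).

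Next we make Lemma \ref{mode lemma} quantitative. Suppose that $0<s\leq\min\{\eta_*,\varrho\}$, and put $\rho=1-s/(2\varrho)$. For $\rho\leq|w|\leq1$ we have $\|T(\psi(w))Y\|\geq\frac s2\|Y\|$. By (\ref{T iota}), it follows that
\[
\|(w-M)x\|=\varrho^{-1}\|T(\psi(w))\iota x\|\geq\frac{s}{2\varrho}\|x\|,\qquad x\in X.
\]
The spectrum of $M$ therefore lies in $|w|<\rho$, and Cauchy's formula on $|w|=\rho$ gives $\|M^N\|\leq2\varrho\rho^{N+1}/s$. With $\Gamma=M$ and $\jmath=\iota$, the only nonzero term in (\ref{mode eq}) is $e_0=(0,\varrho M^Nx)$. Thus, for $x\neq0$,
\begin{equation}\label{quant}
\|\bT_N\bY^x\|<\frac{2\varrho^2}{s}e^{-Ns/(2\varrho)}\|\bY^x\|\leq\frac{2\varrho^2}{s}\Big(\frac\eta\varrho\Big)^{2s/\eta}\|\bY^x\|.
\end{equation}

If (\ref{test}) holds, we may take $s=\eta$, and the last constant in (\ref{quant}) is $2\eta$. Corollary \ref{mono cor} and Theorem \ref{main thm}(ii) then give
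\[
k\leq\Mas_N(2\eta)\leq\Mas_{2N+1}(2\eta)=\Mas_N(\eta)\leq k.
\]
If instead $2\eta\leq\eta_*$, we take $s=2\eta$. The constant is then $\eta^3/\varrho^2<\eta$, and so
\[
k\leq\Mas_N(\eta)\leq\Mas_{2N+1}(2\eta)\leq k.\qedhere
\]
\end{proof}

Say that a disc has \emph{certified value} $k$ if, for some $\eta$ and $N$ as in Theorem \ref{test thm}, both sides of (\ref{test}) equal $k$. The wave is \emph{spectrally stable} if the translational eigenvalue $0$ is algebraically simple and is the only spectrum in $\re\lambda\geq0$.

\begin{cor}
Let $\Omega_-$ be a disc contained in $\{\re\lambda>0\}$, and let $\Omega_+\subset\bbH$ be a disc containing $\{\re\lambda\geq0,\ |\lambda|\leq R\}$. If they have certified values $k_-$ and $k_+$, then
\[
k_-\leq\MorC(L)\leq k_+-1.
\]
If $0$ is simple and is the only eigenvalue on the imaginary axis, the discs can be chosen so that both inequalities are equalities. In particular, $\hat u$ is spectrally stable if and only if some such $\Omega_+$ has certified value $1$.
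\end{cor}

\begin{proof}
The disc $\Omega_+$ contains every eigenvalue with $\re\lambda\geq0$, including $0$. This gives the inequalities, and it shows that $k_+=1$ implies stability. For the remaining claims, choose $0<\delta<|\beta|/2$ so that $0$ is the only eigenvalue with $|\re\lambda|\leq2\delta$. Take discs with center $\lambda_0>\delta+R^2/(2\delta)$ and radii $\lambda_0\pm\delta$. Neither boundary contains an eigenvalue, so both discs have certified values. The smaller disc contains exactly the eigenvalues with $\re\lambda>0$, and the larger contains these and $0$.
\end{proof}

\section{Skew-Gradient Systems: the Krein Signature}\label{skew sec}

We finish in the setting of \cite{C}. Thus $D=I$, $G=QS\nabla F$, $c<0$ and $u_\pm=0$, and $\varphi$ denotes the homoclinic orbit of the pulse. Consider
\begin{equation}\label{skew ode}
\begin{pmatrix}p\\q\end{pmatrix}'=\mathcal A\begin{pmatrix}p\\q\end{pmatrix},\qquad
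\mathcal A=\begin{pmatrix}0&S\\ \lambda S^{-1}+\nu Q-QF''(\hat u)&-cI\end{pmatrix}.
\end{equation}
For $\nu=0$ this is the eigenvalue equation. The real parameter $\nu$ is used only in the proof below. For $\lambda\geq0$, the stable and unstable bundles $E^{s/u}(\lambda,z)$ are Lagrangian for the form
\[
\omega\big((p_1,q_1),(p_2,q_2)\big)=p_1\cdot Qq_2-q_1\cdot Qp_2
\]
\cite[\S2]{C}. By definition, $\Maslov$ is the Maslov index of $z\mapsto E^u(0,z)$, $z\leq\tau$, relative to $E^s(0,\tau)$, where $\tau$ is large.

We use the endpoint convention of \cite{C}. A regular crossing contributes $-n_-$ at the start of a path, its signature in the interior, and $n_+$ at the end, where $n_\pm$ are the indices of inertia of the crossing form. The resulting index $\mu$ extends to all continuous paths. It is additive, and it is invariant under homotopies with fixed endpoints \cite{RS}. The Maslov box of \cite[\S4]{C} shows that, for large $\lambda_{\max}$ and $\tau$,
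\begin{equation}\label{box}
\Maslov=-\mu(\alpha),\qquad\alpha(\lambda)=\big(E^u(\lambda,\tau),E^s(\lambda,\tau)\big),\quad0\leq\lambda\leq\lambda_{\max}.
\end{equation}

Let $L^2_c$ and $H^1_c$ be the spaces with weight $e^{cz}\,dz$. For $\nu=0$ and $\re\lambda\geq0$, the limit of $\mathcal A$ has $n$ eigenvalues with negative real part and $n$ with real part greater than $|c|$ \cite[\S2]{C}. The weight shifts these by $c/2$, which preserves the splitting. Consequently $L-\lambda$ is also Fredholm in the weighted spaces. It has the same Jordan chains there, because a chain solves a triangular system with the same limiting eigenvalues. In $L^2_c$, the operator $L$ is self-adjoint for the nondegenerate Hermitian form
\[
[p,\tilde p]=\int_{\bbR}e^{cz}\langle QS^{-1}p,\tilde p\rangle\,dz.
\]

Let $X_0$ be the generalized kernel of $L$, and let $X_+$ be the sum of the generalized eigenspaces with $\re\lambda>0$. Set
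\[
\kappa_\pm=n_\pm\big([\cdot,\cdot]|_{X_+}\big),\qquad
\chi=n_-\big([\cdot,\cdot]|_{X_0}\big)-n_+\big([L\cdot,\cdot]|_{X_0}\big).
\]
If $0$ is simple, then $\chi=0$ when $[\hat u',\hat u']>0$, and $\chi=1$ when $[\hat u',\hat u']<0$. The next theorem makes no assumption on multiplicities or on the regularity of crossings.

\begin{theorem}\label{signature thm}
We have $\Maslov=\chi+\kappa_--\kappa_+$. Moreover,
\begin{equation}\label{chain}
|\Maslov-\chi|\leq\Mor(L)\leq\MorC(L)=|\Maslov-\chi|+2\min\{\kappa_+,\kappa_-\},
\end{equation}
and all of these numbers have the same parity. In particular, $|\Maslov-\chi|$ counts all unstable eigenvalues if and only if $[\cdot,\cdot]$ is definite on $X_+$.
\end{theorem}

\begin{proof}
For $0\leq\lambda\leq\lambda_{\max}$ and small $|\nu|$, consider the bounded Fredholm forms on $H^1_c$ given by
\[
\fm_{\lambda,\nu}[p]=\int_\bbR e^{cz}\Big(\langle QS^{-1}p',p'\rangle+\big\langle(\lambda QS^{-1}+\nu-F''(\hat u))p,p\big\rangle\Big)dz.
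\]
They belong to the self-adjoint operators $QS^{-1}(\lambda-L)+\nu$ in $L^2_c$. The splitting of the limiting eigenvalues persists for small $\nu$, so the bundles of (\ref{skew ode}) remain Lagrangian. Their intersection corresponds to the kernel of $\fm_{\lambda,\nu}$.

We use the following standard properties of the spectral flow of a path of Fredholm forms \cite{FPR,BP}. It is independent of the inner product, and it is invariant under homotopies with fixed endpoints. It is additive under concatenation and direct sums, and it vanishes on nondegenerate paths. In finite dimensions it equals the initial negative index minus the final one. If all crossings are regular, it is given by the same rule as $\mu$, where the crossing form is the derivative of the path restricted to the kernel.

We claim that $\mu(\alpha)$ is the spectral flow of $\lambda\mapsto\fm_{\lambda,0}$. Let $t$ denote $\lambda$ or $\nu$. A family $y=(p,q)$ of solutions of (\ref{skew ode}) satisfies
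\[
\p_z\big(e^{cz}\omega(y,\p_ty)\big)=e^{cz}\omega(y,(\p_t\mathcal A)y).
\]
As in \cite[\S5.2]{C}, we integrate over $z<\tau$ for the unstable bundle and over $z>\tau$ for the stable bundle. This shows that the crossing form of the pair of bundles is
\[
e^{-c\tau}\int_\bbR e^{cz}\omega(y,(\p_t\mathcal A)y)\,dz=e^{-c\tau}\,(\p_t\fm)[p].
\]
The two crossing forms thus agree up to a positive factor, and they are positive definite for $t=\nu$.

By Rellich's theorem \cite[Chapter VII]{Kato}, the eigenvalues of $QS^{-1}(\lambda-L)$ near zero are given locally by finitely many analytic functions of $\lambda$. At a crossing, the derivatives of these functions are the eigenvalues of the crossing form. Choose a small $\nu_0>0$ such that $-\nu_0$ is not a critical value of any of them. Now deform the segment $[0,\lambda_{\max}]\times\{0\}$ to the other three sides of the rectangle $[0,\lambda_{\max}]\times[0,\nu_0]$. All crossings on these sides are regular, so the Maslov index and the spectral flow agree there. The claim follows from homotopy invariance.

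Let $\widetilde X$ be the sum of the generalized eigenspaces with $\re\lambda\geq0$. This set of eigenvalues is symmetric about the real axis, so its Riesz projection in $L^2_c$ is self-adjoint for $[\cdot,\cdot]$. If $X'$ is the kernel of that projection, then $[\cdot,\cdot]$ is nondegenerate on $\widetilde X$, and
\[
H^1_c=\widetilde X\oplus(X'\cap H^1_c)
\]
is an orthogonal decomposition for every $\fm_{\lambda,0}$. These forms are nondegenerate on the second summand. On $\widetilde X$ they equal $[(\lambda-L)\cdot,\cdot]$, which is nondegenerate for $\lambda\geq\lambda_{\max}$ and hence has the inertia of $[\cdot,\cdot]$ there. By (\ref{box}),
\begin{equation}\label{inertia}
\Maslov=n_-\big([\cdot,\cdot]|_{\widetilde X}\big)-n_+\big([L\cdot,\cdot]|_{\widetilde X}\big).
\end{equation}

The generalized eigenspaces of $\lambda$ and $\lambda'$ are orthogonal for both forms unless $\lambda'=\bar\lambda$. On the sum of the spaces for a nonreal pair $\lambda,\bar\lambda$, both forms are nondegenerate and vanish on a subspace of half the dimension. Such a pair contributes nothing to (\ref{inertia}) or to $\kappa_+-\kappa_-$.

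Let $X_\bbR$ be the sum of the spaces for the positive eigenvalues. The forms $[(tL+1-t)\cdot,\cdot]$, $0\leq t\leq1$, are nondegenerate on $X_\bbR$, so $[\cdot,\cdot]$ and $[L\cdot,\cdot]$ have the same inertia there. Hence $\kappa_+-\kappa_-$ is the signature of $[\cdot,\cdot]$ on $X_\bbR$, and (\ref{inertia}) becomes $\Maslov=\chi+\kappa_--\kappa_+$. The remaining statements follow from $\dim X_\bbR=\Mor(L)$ and $\kappa_++\kappa_-=\MorC(L)$.
\end{proof}

Together, Theorems \ref{main thm} and \ref{signature thm} give $\kappa_++\kappa_-$ and $\kappa_+-\kappa_-$ in terms of Maslov indices and $\chi$. When $0$ is simple, the parity statement corresponds to the stability index of \cite{CJ}.

\begin{rem}\label{zero rem}
The term $\chi$ cannot be dropped. Replacing $(Q,F)$ by $(-Q,-F)$ leaves the equation unchanged and reverses the sign of $[\cdot,\cdot]$. If $0$ is simple, it therefore changes $\Maslov$ into $1-\Maslov$. For a stable pulse, one of the two choices has $\Maslov=1$, although $\Mor(L)=0$. The bound of \cite{C} should thus be read with $\chi=0$, or with the eigenvalue $0$ included in the count, as in \cite{X}.
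\end{rem}

\begin{rem}
Theorem \ref{signature thm} also contains the exact count for (\ref{fhn}) with $d=1$. In that case $[(p_1,p_2),(p_1,p_2)]=\|p_1\|_c^2-\epsilon^{-1}\|p_2\|_c^2$, where $\|\cdot\|_c$ is the norm of $L^2_c$. Since $-\p_z^2-c\p_z\geq c^2/4$ in $L^2_c$, an eigenfunction with $\re\lambda\geq0$ satisfies
\[
(c^2/4+\epsilon\gamma)\|p_2\|_c\leq\epsilon\|p_1\|_c.
\]
Estimates of this kind appear in \cite{CH14,C}. If $\sqrt\epsilon<c^2/4+\epsilon\gamma$, the form is positive on every such eigenfunction. But it vanishes on any eigenfunction that has a nonreal eigenvalue or starts a Jordan chain of length at least two. So the form is positive definite on $\widetilde X$, $\chi=0$, and $\MorC(L)=\Mor(L)=-\Maslov$. This is the count of \cite[Theorem 5.1]{C}, with an explicit threshold and with the sign dictated by (\ref{box}).
\end{rem}

\begin{rem}\label{blind rem}
No upper bound on $\MorC(L)$ in terms of $\Maslov$ is possible. Given any pulse, add two components $v_1,v_2$, extend $Q$ by $\diag(1,-1)$ and $S$ by $I$, and replace $F$ by
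\[
F(u)+\tfrac12(K|u|^2-1)(v_1^2-v_2^2)-v_1v_2.
\]
Then $(\hat u,0,0)$ is a pulse satisfying (\ref{H}). Its linearization is
\[
L\oplus\begin{pmatrix}\ell&-1\\1&\ell\end{pmatrix},\qquad\ell=\p_z^2+c\p_z+K|\hat u|^2-1.
\]
The new eigenvalues are those of $\ell$, shifted by $\pm i$. Those in $\re\lambda\geq0$ are nonreal, so by (\ref{inertia}) they do not change $\Maslov$. However, the number of positive eigenvalues of $\ell$ tends to infinity with $K$. All of the resulting unstable eigenvalues are counted by (\ref{headline}).
\end{rem}

\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamjan, D.~Z. Arov and M.~G. Krein, \emph{Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur-Takagi problem}, Math. USSR-Sb. \textbf{15} (1971), 31--73.

\bibitem{AGJ} J. Alexander, R. Gardner and C. Jones, \emph{A topological invariant arising in the stability analysis of travelling waves}, J. Reine Angew. Math. \textbf{410} (1990), 167--212.

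\bibitem{BCCJM} T.~J. Baird, P. Cornwell, G. Cox, C. Jones and R. Marangell, \emph{Generalized Maslov indices for non-Hamiltonian systems}, SIAM J. Math. Anal. \textbf{54} (2022), 1623--1668.

\bibitem{BCJLMS} M. Beck, G. Cox, C. Jones, Y. Latushkin, K. McQuighan and A. Sukhtayev, \emph{Instability of pulses in gradient reaction-diffusion systems: a symplectic approach}, arXiv:1705.03861.

\bibitem{BP} P. Benevieri and P. Piccione, \emph{On a formula for the spectral flow and its applications}, Math. Nachr. \textbf{283} (2010), 659--685.

\bibitem{CCL} S.~N. Chandler-Wilde, R. Chonchaiya and M. Lindner, \emph{On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators}, J. Spectr. Theory \textbf{14} (2024).

\bibitem{CH14} C.-N. Chen and X. Hu, \emph{Stability analysis for standing pulse solutions to FitzHugh-Nagumo equations}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 827--845.

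\bibitem{C} P. Cornwell, \emph{Opening the Maslov box for traveling waves in skew-gradient systems}, arXiv:1709.01908.

\bibitem{CJ} P. Cornwell and C.~K.~R.~T. Jones, \emph{A stability index for traveling waves in activator-inhibitor systems}, arXiv:1703.07773.

\bibitem{FPR} P.~M. Fitzpatrick, J. Pejsachowicz and L. Recht, \emph{Spectral flow and bifurcation of critical points of strongly-indefinite functionals. I}, J. Funct. Anal. \textbf{162} (1999), 52--95.

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Indefinite Linear Algebra and Applications}, Birkh\"auser, 2005.

\bibitem{How} P. Howard, \emph{Renormalized oscillation theory for regular linear non-Hamiltonian systems}, preprint, 2022.

\bibitem{HLS} P. Howard, Y. Latushkin and A. Sukhtayev, \emph{The Maslov and Morse indices for Schr\"odinger operators on $\bbR$}, arXiv:1608.05692.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

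\bibitem{KM} R. Koll\'ar and P.~D. Miller, \emph{Graphical Krein signature theory and Evans-Krein functions}, arXiv:1209.3185.

\bibitem{LXY} J. Li, Q. Xing and R. Yang, \emph{Instability of the standing pulse in skew-gradient systems and its application to FitzHugh-Nagumo type systems}, arXiv:2504.11211.

\bibitem{MS} K. Monkman and J. Sirker, \emph{Hidden zero modes and topology of multiband non-Hermitian systems}, arXiv:2405.09728.

\bibitem{OZ} Y. Ou and C. Zhang, \emph{Morse index theorems for Sturm-Liouville operators on the real line and half-lines}, arXiv:2612.04892.

\bibitem{Pal} K.~J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations \textbf{55} (1984), 225--256.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{PWY} A. Portaluri, L. Wu and R. Yang, \emph{A generalized index theory for non-Hamiltonian system}, arXiv:2301.06900.

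\bibitem{RS} J. Robbin and D. Salamon, \emph{The Maslov index for paths}, Topology \textbf{32} (1993), 827--844.

\bibitem{RoS} S. Roch and B. Silbermann, \emph{Index calculus for approximation methods and singular value decomposition}, J. Math. Anal. Appl. \textbf{225} (1998), 401--426.

\bibitem{Sm} S. Smale, \emph{On the Morse index theorem}, J. Math. Mech. \textbf{14} (1965), 1049--1055.

\bibitem{Uh} K. Uhlenbeck, \emph{The Morse index theorem in Hilbert space}, J. Differential Geom. \textbf{8} (1973), 555--564.

\bibitem{X} Q. Xing, \emph{Index theory for traveling waves in reaction diffusion systems with skew gradient structure}, arXiv:2010.03126.

\bibitem{Yan} E. Yanagida, \emph{Mini-maximizers for reaction-diffusion systems with skew-gradient structure}, J. Differential Equations \textbf{179} (2002), 311--335.

\bibitem{YX} R. Yang and Q. Xing, \emph{Morse index theorem for Sturm-Liouville operators on the real line}, arXiv:2504.05091.

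\end{thebibliography}

\end{document}
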